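\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{Transmission Capacity of Multiple Antenna Ad-hoc Networks with Global Channel Knowledge and Arbitrary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With $N$ antennas per node, beamforming and interference cancelation make the transmission capacity of a Poisson ad-hoc network grow linearly in $N$. This paper bounds what any strategy can achieve. The channels are static and known to every node, and the codes, decoders, schedules, powers and block length are unrestricted. For path loss exponent $\alpha>2$, and for a class of isotropic fading laws that contains Rayleigh fading, the transmission capacity is shown to be ${\cal O}(N^{\alpha/2}\log N)$, even in the absence of noise. The exponent is exact for the class: one network in it has transmission capacity $\Omega(N^{\alpha/2})$. When the inputs are Gaussian, which covers linear interference alignment over any number of time slots, the upper bound improves to ${\cal O}(N^{2-2/\alpha}\log N)$. The proofs show that distant interferers act as Gaussian noise, even if their codebooks are designed jointly with knowledge of all the channels. For Rayleigh fading itself, a gap remains between these upper bounds and the known linear lower bound.
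\end{abstract}

\section{Introduction}
The transmission capacity \cite{Weber} measures how densely the links of an ad-hoc network can be packed when each must carry a given rate with a given outage probability. Multiple antennas allow a higher density. Jindal, Andrews and Weber \cite{Jindal} proved that linear receivers with $N$ antennas achieve a density of order $N$. Vaze and Heath \cite{Vaze} added spatial multiplexing and eigen-beamforming. For the best strategy in their family they obtained the bounds $\Omega(N)$ and ${\cal O}(N^{1+2/\alpha})$, and they identified the optimal use of the transmit and receive antennas as the general open problem.

The difficulty of the general problem lies with transmitters that know the cross channels, since they can align their interference \cite{CJ}. If the fading varies in time, alignment gives every link half of its interference-free rate, for any finite number of links \cite{Nazer}. If the fading is static, every link of a finite network can still obtain $N/2$ degrees of freedom \cite{Ghasemi}. Thus, in the noiseless model of \cite{Vaze}, every finite part of the network has infinite capacity, and it is not evident that the transmission capacity is finite.

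In this paper we bound the transmission capacity of the static network over all strategies that use global channel state information (CSI). For a fixed rate and outage probability, the results are the following.
\begin{itemize}
\item With arbitrary codes
\begin{itemize}
\item {\bf Upper bound}: The transmission capacity is ${\cal O}(N^{\alpha/2}\log N)$, uniformly in the block length and the signal-to-noise ratio.
\item {\bf Achievability}: A network that satisfies the same assumptions has transmission capacity $\Omega(N^{\alpha/2})$. The largest scaling exponent under these assumptions is therefore exactly $\alpha/2$.
\end{itemize}
\item With Gaussian inputs
\begin{itemize}
\item {\bf Upper bound}: The transmission capacity is ${\cal O}(N^{2-2/\alpha}\log N)$. Consequently, structured codes can outperform all linear space-time precoders by a power of $N$.
\end{itemize}
\end{itemize}
Both upper bounds apply to the Rayleigh network of \cite{Vaze}. The network that attains $\alpha/2$ has discrete fading, and we do not determine the exact exponent for Rayleigh fading.

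The earlier bounds known to us restrict either the strategy or the CSI. Baccelli, El Gamal and Tse \cite{BET} allow optimal decoders, with Gaussian point-to-point codes. The transmission capacity of a clustered alignment protocol is computed in \cite{Nosrat}. Linear alignment without symbol extension gives fewer than $2N$ degrees of freedom in total \cite{RLL,BCT}. Lozano, Heath and Andrews \cite{LHA} derive a ceiling on the rates of large networks from the cost of learning time-varying channels. Here the CSI is perfect and free.

The proofs borrow several ideas. Conditional expectations are used to control the score as in \cite{Blachman}, and the passage from the score to a coupling is due to Otto and Villani \cite{OV}. Couplings were used for interference channel converses by Polyanskiy and Wu \cite{PW}. Bounding tensor powers of random matrices, so that an auxiliary dimension drops out, is the principle behind quantum expanders \cite{Hastings}. Our adaptive change of basis in time is in the spirit of \cite{Forster}.

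{\it Notation:} Logarithms are natural. The operator norm is $\|\cdot\|$, and $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor. We treat $\mathbb{C}^{N\times n}$ as a real space of dimension $D:=2Nn$, with inner product $\operatorname{Re}\operatorname{tr}(x^*y)$. The transpose $^T$, the trace $\Tr$ and tensor products refer to this real structure. The letter $Z$, with or without indices, denotes a standard Gaussian vector of this space. We write $\iota(X):=I(X;X+Z)$.

{\it Organization:} Section \ref{sec:sys} gives the model. Section \ref{sec:all} treats arbitrary codes, Section \ref{sec:gauss} treats Gaussian inputs, and Section \ref{sec:conc} concludes. The upper bounds are proved in the appendices.

\section{System Model}\label{sec:sys}
The transmitters $T_i$ form a Poisson point process of intensity $\lambda$ in the plane. The receiver $R_i$ lies at distance $d$ from $T_i$, in an independent uniform direction. The path loss at distance $r$ is $\max(r,r_0)^{-\alpha}$, where $\alpha>2$ and $r_0\ge0$. Let $g_{ij}$ be the path loss from $T_j$ to $R_i$. We choose the unit of length so that $\max(d,r_0)=1$, which gives $g_{ii}=1$. The typical link has index $0$.

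\subsection{Signal Model}
Over a block of $n$ channel uses, $T_j$ sends $X_j\in\mathbb{C}^{N\times n}$, and $R_i$ receives
\begin{equation}
Y_i=\sum_j\sqrt{g_{ij}}\,H_{ij}X_j+\sigma Z_i,\qquad \sigma\ge0 .
\end{equation}
The $N\times N$ matrices $H_{ij}$ are constant in time, and are independent of each other and of the locations. The cross matrices are copies of a random matrix $H$, and the direct matrices are copies of $H_{00}$. We assume the following, for a constant $h\ge1$ that does not depend on $N$.
\begin{itemize}
\item[(A1)] The law of $H$ is unchanged by permuting rows or columns, and by multiplying any row or column by $\sqrt{-1}$.
\item[(A2)] $\kappa:=\frac1N\E\{|H|^2\,1_{\|H\|\le h}\}\ge\frac12$.
\item[(A3)] $\E\|H_{00}\|^2\le h^2$.
\end{itemize}
Assumption (A1) expresses isotropy and (A2) expresses rich scattering. Rayleigh fading with ${\cal CN}(0,1/N)$ entries satisfies all three, since $\E\|H\|^4$ is bounded in $N$. The normalization of the entries plays no role, because the power is unrestricted. Taking $r_0=\sigma=0$ then gives the model of \cite{Vaze}. Throughout, $c$ denotes a constant that depends only on $\alpha$ and $h$, and may change from line to line.

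\subsection{Problem Formulation}
The {\it environment} consists of all the locations, all the matrices $H_{ij}$, and any common randomness. A {\it scheme} consists of a block length $n$ and a translation-invariant rule that assigns a law to each $X_j$ as a function of the environment. Given the environment, the $X_j$ are independent. Known means carry no information, so we take the $X_j$ to be centered. We require only that the mean energy of the typical transmitter is finite, and that the power at each receiver is finite almost surely. A scheme is {\it Gaussian} if every $X_j$ is Gaussian, with an arbitrary $D\times D$ covariance.

The rate of link $i$ is $\rho_i:=\frac1nI(X_i;Y_i)$, computed for the given environment.

\begin{defn}
For $R>0$ and $\epsilon\in(0,1)$, let $\lambda^\star$ be the supremum of the densities at which some scheme has $P(\rho_0<R)\le\epsilon$. The transmission capacity is $C_\epsilon:=\lambda^\star(1-\epsilon)R$. The same quantity over Gaussian schemes is denoted by $C^{G}_\epsilon$.
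\end{defn}

\begin{rem}
This definition covers every code and every decoder. If $X_i$ is uniform on a codebook of rate $R'$ and is decoded with error probability $p_e$, then Fano's inequality gives $\rho_i\ge(1-p_e)R'-1/n$. Conversely, rates below $\rho_i$ are achieved by random coding over repetitions of the block. Scheduling, power control, rate splitting, lattice codes and joint decoding of interference are all included. As in \cite{Weber,Vaze}, there is no relaying or output feedback.
\end{rem}

The bounds are stated in terms of $\Lambda:=\log(3N+\lambda)$ and the event ${\cal A}:=\{\|H_{00}\|^2\le h^2\Lambda\}$. By (A3), ${\cal A}$ fails with probability at most $1/\Lambda$.

\section{With Arbitrary Codes}\label{sec:all}
\subsection{Upper Bound}
\begin{thm}\label{thm:all}
There is a constant $c=c(\alpha,h)$ with the following property. If $\lambda\ge c\Lambda$, then for all $n$, all $\sigma\ge0$ and every scheme,
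\[
\E\{\rho_0 1_{\cal A}\}\le cN\left(\frac{\Lambda}{\lambda}\right)^{2/\alpha}.
\]
Consequently, the outage probability satisfies
\[
P(\rho_0<R)\ge1-\frac1\Lambda-\frac{cN}{R}\left(\frac{\Lambda}{\lambda}\right)^{2/\alpha}.
\]
\end{thm}
\begin{IEEEproof}
The proof has three parts. Appendix \ref{app:noise} shows that a sum of weak interferers can be replaced by Gaussian noise, at an explicit cost in mutual information. Appendix \ref{app:scales} applies this replacement on a decreasing sequence of spatial scales. The noise created at one scale makes the interferers of the next scale weak. The costs are controlled by norms of random matrices that involve neither the codes nor $n$. Appendix \ref{app:plans} chooses the scales and gives the first inequality. The second follows from the Markov inequality.
\end{IEEEproof}

\begin{cor}\label{cor:all}
For fixed $R$ and $\epsilon$, $C_\epsilon={\cal O}(N^{\alpha/2}\log N)$.
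\end{cor}
\begin{IEEEproof}
For large $N$ we have $1/\Lambda\le(1-\epsilon)/2$. By Theorem \ref{thm:all}, a feasible density then satisfies either $\lambda<c\Lambda$ or $\lambda\le\Lambda\left(2cN/((1-\epsilon)R)\right)^{\alpha/2}$. Since $\Lambda=\log(3N+\lambda)$, both cases give $\lambda={\cal O}(N^{\alpha/2}\log N)$.
\end{IEEEproof}

{\it Discussion:} Alignment can remove any finite set of interferers, but Theorem \ref{thm:all} shows that it cannot remove the whole Poisson field. The exponent $\alpha/2$ tends to the achievable exponent $1$ as $\alpha\to2$. For $\alpha<1+\sqrt5$ it is smaller than the exponent $1+2/\alpha$ obtained in \cite{Vaze} for partial zero forcing alone.

\subsection{Achieving the Exponent}
The next scheme combines spatial reuse with the known idea of confining the interference to a lattice \cite{CJS,BPT}.

\begin{thm}\label{thm:ach}
Let $r_0=1$, $d\le1/2$ and $H_{00}=\frac54I_N$. Let $H$ be uniform on the matrices that have one nonzero entry in each row and column, taken from $\{\pm1,\pm\sqrt{-1}\}$. Then (A1)--(A3) hold with $h=5/4$, and for fixed $R$ and $\epsilon$, $C_\epsilon=\Omega(N^{\alpha/2})$.
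\end{thm}
\begin{IEEEproof}
The matrix $H$ is uniform on a group of unitary matrices that contains the operations in (A1), so the assumptions hold. By scaling the inputs we may suppose that $\sigma^2\le1/200$.

Let $L:=\lfloor\sqrt{N/(4R)}\rfloor$, and take $N$ large enough that $L\ge6$. Tile the plane by a uniformly shifted grid of squares of side $1/3$, and use $n=L^2$ slots. The transmitters in square $(v_1,v_2)$ are active only in slot $(v_1\bmod L,\,v_2\bmod L)$. In that slot they send independent uniform signs on all antennas.

Consider the active slot of link $0$. Every transmitter in its square is within $\sqrt2/3+1/2<1$ of $R_0$. These interferers have path loss $1$, so they add an integer to the real part at each antenna. The desired symbol adds $1/4$ or $3/4$ modulo $1$.

The other active squares are indexed by $v\in\mathbb{Z}^2\setminus\{0\}$, and lie at distance at least $L|v|/3-1\ge L|v|/6$ from $R_0$. The sum $S$ of the path losses from their transmitters therefore has $\E S\le c\lambda L^{-\alpha}$. With $\lambda=\epsilon L^\alpha/(200c)$, we have $S\le1/200$ with probability at least $1-\epsilon$.

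On this event, the remaining interference and the noise have variance at most $1/100$ in each real part. By the Chebyshev inequality, reduction modulo $1$ recovers each sign with error probability at most $0.16$. The signs are independent, so Fano's inequality gives $I(X_0;Y_0)\ge N(\log2-0.44)\ge N/4$. Hence $\rho_0\ge N/(4L^2)\ge R$, at a density of order $N^{\alpha/2}$.
\end{IEEEproof}

{\it Discussion:} The scheme explains the exponent. A link that sends $N$ streams needs only a fraction of order $1/N$ of the time. Active clusters can then be separated by a distance of order $\sqrt N$, at which a receiver tolerates order $N^{\alpha/2}$ transmitters per cluster. Theorem \ref{thm:all} shows that no use of the distant channels improves on this by more than a logarithmic factor. Alignment inside a cluster relies here on the discrete fading, the flat near-field path loss and the slightly stronger direct link.

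\section{With Gaussian Inputs}\label{sec:gauss}
Gaussian schemes include the strategies of \cite{Jindal,Vaze,Nosrat}. They also include every linear precoder that acts jointly on the antennas and on any number of slots, with residual interference treated as noise.

\begin{thm}\label{thm:gauss}
There is a constant $c=c(\alpha,h)$ with the following property. If $\lambda\ge c\Lambda$, then for all $n$, all $\sigma\ge0$ and every Gaussian scheme,
\[
\E\{\rho_0 1_{\cal A}\}\le cN\left(\frac{\Lambda}{\lambda}\right)^{\alpha/(2\alpha-2)}.
\]
\end{thm}
\begin{IEEEproof}
A Gaussian interferer splits into two independent parts, one of which can be made weak. The argument for Theorem \ref{thm:all} can therefore use nearby interferers as well. The details are in Appendix \ref{app:plans}.
\end{IEEEproof}

\begin{cor}
For fixed $R$ and $\epsilon$, $C^G_\epsilon={\cal O}(N^{2-2/\alpha}\log N)$. In the network of Theorem \ref{thm:ach}, $C_\epsilon/C^G_\epsilon=\Omega\big(N^{(\alpha-2)^2/(2\alpha)}/\log N\big)$.
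\end{cor}
\begin{IEEEproof}
The first claim follows as in Corollary \ref{cor:all}. The second follows from Theorem \ref{thm:ach}, since $\frac\alpha2-2+\frac2\alpha=\frac{(\alpha-2)^2}{2\alpha}$.
\end{IEEEproof}

{\it Discussion:} The dimension counts of \cite{RLL,BCT} concern exact alignment in one slot. Theorem \ref{thm:gauss} also covers approximate alignment and unlimited symbol extension. It shows that linear processing gives subquadratic scaling for every $\alpha$.

\section{Conclusions}\label{sec:conc}
Under rich isotropic static fading, the largest exponent with which the transmission capacity can grow in the number of antennas is $\alpha/2$. This holds with global CSI and with no restriction on the codes. Gaussian inputs cannot exceed the exponent $2-2/\alpha$. For Rayleigh fading, it remains open whether any scheme achieves superlinear scaling. Even for Gaussian inputs, that question concerns arrangements of subspaces of unbounded dimension. For specially designed gains, such arrangements are known to make the capacity uncomputable \cite{Wyd}.

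\appendices
\section{Replacing weak interference by Gaussian noise}\label{app:noise}
Let $X$ have a finite second moment. Let $\phi(\tau)$ be the minimum mean square error of $X$ given $\sqrt\tau X+Z$. The function $\phi$ is nonincreasing, and by \cite{GSV},
\begin{equation}\label{eq:immse}
\tau\phi(\tau)\le\int_0^\tau\phi=2\,\iota(\sqrt\tau X).
\end{equation}
Put $e:=X-\E\{X|X+Z\}$ and $M:=\E\{ee^T\}$. Expand $\E\{e|Z\}=\sum_{q\ge1}\Theta^{q}\,{\sf H}_q(Z)$ in normalized Hermite tensors. Here $\Theta^q$ is a tensor of order $q+1$, symmetric in its last $q$ indices. Since $e$ is uncorrelated with $X+Z$, we have $\E\{eZ^T\}=-M$. Together with Parseval's identity, this gives
\begin{equation}\label{eq:parseval}
\Theta^1=-M,\qquad\sum_{q\ge1}|\Theta^q|^2\le\Tr M .
\end{equation}
These objects depend only on the law of $X$.

\begin{lemma}\label{lem:noise}
Let $X_1,\dots,X_m$, the pair $(X_0,V)$, and $Z$ be independent. Let $\phi_j,M_j,\Theta_j^q$ be the objects above for $X_j$. Let $A_j$ be operators with $\theta_j:=\|A_j\|^2\le1$, and let $F$ be positive semidefinite. Then
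\begin{equation}\label{eq:noise}
I\Big(X_0;V+\sum_{j\ge1}A_jX_j+\sqrt2Z\Big)\le I\big(X_0;V+(I+F)^{1/2}Z\big)+\tfrac12\min\{\delta,\ \log\det(I+F)\},
\end{equation}
where
\begin{align}
\delta:={}&\sum_j\theta_j\big(\phi_j(1-\theta_j)-\phi_j(1)\big)+\Big|F-\sum_jA_jM_jA_j^T\Big|^2\nonumber\\
&+\Big|\sum_jA_j^{\otimes3}\Theta_j^2\Big|^2+\Big(\sum_j\theta_j^2\sqrt{\Tr M_j}\Big)^2.\label{eq:delta}
\end{align}
\end{lemma}

\begin{IEEEproof}
For the determinant bound, let $\Gamma'$ be an independent centered Gaussian vector with covariance $F$. The left side of (\ref{eq:noise}) is at most
\[
I(X_0;V+Z)\le I(X_0;V+Z+\Gamma')+I(X_0;\Gamma'\,|\,V+Z+\Gamma').
\]
The last term is at most $I(\Gamma';Z+\Gamma')=\frac12\log\det(I+F)$. The bound with $\delta$ takes four steps.

{\bf Step 1: Side information.} Let $C_j:=(I-A_j^TA_j)^{1/2}$ and $G_j:=C_jX_j+Z_j'$, with independent noises $Z'_j$. Put $G:=(G_j)_j$ and
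\[
U:=\sum_jA_j\big(X_j-\E\{X_j|G_j\}\big)+Z .
\]
A sufficient statistic for $X_j$ from the pair $(G_j,A_jX_j+Z)$ is
\[
C_jG_j+A_j^T(A_jX_j+Z)=X_j+Z_j,\qquad Z_j:=C_jZ_j'+A_j^TZ,
\]
and $Z_j$ is standard Gaussian. Let $e_j:=X_j-\E\{X_j|X_j+Z_j\}$. Then $e_j$ has mean zero given $G_j$, $A_jX_j+Z$ and all $(X_l,G_l)$ with $l\ne j$. These variables determine $(U,G)$, so
\begin{equation}\label{eq:orth}
\E\{e_j|U,G\}=0 .
\end{equation}

{\bf Step 2: The score of $U$ is nearly linear.} Let $\Sigma:=I+F$. The conditional density $f$ of $U$ given $G$ has $\nabla\log f(U)=-\E\{Z|U,G\}$. Put
\[
v:=U+\Sigma\nabla\log f(U),\qquad W_j:=A_j\big(X_j-\E\{X_j|G_j\}-e_j\big).
\]
By (\ref{eq:orth}), $v=\E\{\sum_jW_j-FZ\,|\,U,G\}$. Given $Z$, the $W_j$ are independent, with means $-A_j\E\{e_j|Z\}$. Therefore
\begin{equation}\label{eq:v}
\E|v|^2\le\sum_j\E|W_j|^2+\E\Big|FZ+\sum_jA_j\E\{e_j|Z\}\Big|^2 .
\end{equation}
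The vector $W_j$ is $A_j$ applied to the difference of two nested conditional expectations of $X_j$. Since $C_j^2\succeq(1-\theta_j)I$, it follows that $\E|W_j|^2\le\theta_j(\phi_j(1-\theta_j)-\phi_j(1))$. This is the first term of $\delta$.

Next, $\E\{e_j|Z,Z_j\}=\E\{e_j|Z_j\}$, and the Hermite generating function gives $\E\{{\sf H}_q(Z_j)|Z\}=(A_j^T)^{\otimes q}{\sf H}_q(Z)$. The $q$th Hermite coefficient of $A_j\E\{e_j|Z\}$ is thus $A_j^{\otimes(q+1)}\Theta_j^q$. In (\ref{eq:v}), the orders $q=1$ and $q=2$ give the second and third terms of $\delta$. For $q\ge3$ we have $\|A_j^{\otimes(q+1)}\|\le\theta_j^2$. By the triangle inequality and (\ref{eq:parseval}), these orders together give at most the fourth term. Hence $\E|v|^2\le\delta$.

{\bf Step 3: A coupling.} We follow the argument of \cite{OV}. Condition on $G$. Let $\Gamma$ be an independent centered Gaussian vector with covariance $\Sigma$, and let $U_\tau:=e^{-\tau}U+\sqrt{1-e^{-2\tau}}\,\Gamma$ have density $f_\tau$. Then $\partial_\tau f_\tau=\operatorname{div}(f_\tau v_\tau)$, where $v_\tau(u):=u+\Sigma\nabla\log f_\tau(u)$. The score of the sum has the two expressions
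\[
\nabla\log f_\tau(U_\tau)=e^{\tau}\E\{\nabla\log f(U)|U_\tau\}=-(1-e^{-2\tau})^{-1/2}\,\Sigma^{-1}\E\{\Gamma|U_\tau\},
\]
which together give $v_\tau(U_\tau)=e^{-\tau}\E\{v|U_\tau\}$. The quadratic Wasserstein length of a solution of the continuity equation is at most the time integral of the $L^2$ norm of its velocity \cite[Theorem 8.3.1]{AGS}. So the Wasserstein distance between the laws of $U$ and $\Gamma$ is at most $(\E\{|v|^2|G\})^{1/2}$.

Choose an optimal coupling measurably in $G$ \cite[Corollary 5.22]{Villani}. This realizes $\Gamma$ so that it is independent of $G$ and $\E|U-\Gamma|^2\le\delta$. We take $(U,\Gamma,G)$ to be independent of $(X_0,V)$.

{\bf Step 4: The mutual information.} Write the noise on the left of (\ref{eq:noise}) as $Z+Z''$, with $Z''$ independent of everything else. The observation is then a function of $V+\Gamma$, $G$ and $U-\Gamma+Z''$. Its information about $X_0$ is at most
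\[
I(X_0;V+\Gamma,G)+I(X_0;U-\Gamma+Z''\,|\,V+\Gamma,G).
\]
The first term equals $I(X_0;V+\Gamma)$, since $G$ is independent of $(X_0,V,\Gamma)$. The second is at most $\iota(U-\Gamma)\le\frac12\E|U-\Gamma|^2\le\delta/2$.
\end{IEEEproof}

\section{Bounding the rate one scale at a time}\label{app:scales}
\subsection{Time Operators}
A {\it time operator} is a map $y\mapsto yC$ with $C\in\mathbb{C}^{n\times n}$. Time operators commute with all the channel matrices. They are closed under products, transposes, inverses and positive square roots. Let $\Pi$ be the linear map on symmetric operators that sends $xx^T$ to the time operator $y\mapsto y\,x^*x/(2N)$. It preserves positivity, and
\begin{equation}\label{eq:twirl}
\Tr(S\,\Pi(M))=\Tr(SM),\qquad\E\{HMH^T1_{\|H\|\le h}\}=\kappa\,\Pi(M),
\end{equation}
for every symmetric time operator $S$.

It suffices to check (\ref{eq:twirl}) for $M=xx^T$. The first identity holds because $y\mapsto yC$ has trace $2N\operatorname{Re}\operatorname{tr}C$. For the second, (A1) makes the entries of $H1_{\|H\|\le h}$ uncorrelated and jointly proper, with variance $\kappa/N$. Both sides therefore have the quadratic form $y\mapsto\kappa|xy^*|^2/(2N)$. The first identity shows that $\Pi$ is an orthogonal projection, so $|\Pi(M)|\le|M|$.

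\subsection{Plans}
A {\it plan} specifies which interferers are replaced by noise at each scale. It consists of positive numbers $\ell_k,s_k,w_k$ for $k\ge0$, with each $\ell_{k+1}/\ell_k$ an integer, and of numbers $p^k_{ij},\hat g^k_{ij}\ge0$ that depend only on the locations.

The {\it cells of level $k$} are the squares of the grid $\ell_k\mathbb{Z}^2$. A link belongs to the cell of its transmitter. We require $p^k_{ij}=0$ unless $i\ne j$ and both links lie in one cell of level $k$. A pair $(i,j)$ within a cell is {\it skipped} if $p_{ij}^k=0$. Put
\[
\Lambda_k:=2^k\Lambda,\qquad\Delta_k:=\lambda\ell_k^2,\qquad a_k:=w_k\Delta_k,\qquad\eta_{ij}^k:=h^2\hat g_{ij}^k/s_k .
\]
The following must hold for a constant $b=b(\alpha,h)$.
\begin{itemize}
\item[(P1)] $\sum_kp_{ij}^k\le1$. If $p^k_{ij}>0$, then $\eta^k_{ij}\le1/(4\Lambda_k)$, $\kappa p^k_{ij}\hat g^k_{ij}=w_ks_k$ and $\hat g_{ij}^k=g_{ij}$. For a Gaussian scheme, the last condition is relaxed to $\hat g_{ij}^k\le g_{ij}$.
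\item[(P2)] $s_0\ge h^2\Lambda$, $\ 2\le s_k/s_{k+1}\le b$, $\ w_k\le1$, $\ a_k\ge2^ka_0$, and $0\le\log\Delta_k\le b\Lambda_k$.
\item[(P3)] With probability at least $1-\Delta_k^{-4}$, a cell of level $k$ has three properties. It contains at most $b\Delta_k$ links. Every row and column of its array of pairs has at most $b/w_k$ skipped pairs. Every row and column sum of $p_{ij}^k(\eta_{ij}^k)^2$ is at most $b/\Lambda_k$.
\end{itemize}

\begin{prop}\label{prop:plan}
If a plan satisfies (P1)--(P3), then $\E\{\rho_01_{\cal A}\}\le cN/a_0$.
\end{prop}

The rest of this appendix proves the proposition. Given the locations, assign to each ordered pair $(i,j)$ at most one label, equal to $k$ with probability $p^k_{ij}$. Do so independently of the other pairs and of the rest of the environment. The pair is {\it selected at level $k$} if it has label $k$ and $\|H_{ij}\|\le h$.

In a cell of level $k$, put $B_{ij}:=(\hat g^k_{ij}/s_k)^{1/2}H_{ij}$ for selected pairs, and $B_{ij}:=0$ otherwise. Then $\|B_{ij}\|^2\le1/(4\Lambda_k)$. Let $\E'$ be the expectation given the locations. By (A1), (P1) and (\ref{eq:twirl}), every pair that is not skipped has
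\begin{equation}\label{eq:means}
\E'B_{ij}^{\otimes3}=0,\qquad(\E'B_{ij}^{\otimes2})M=w_k\Pi(M)\quad\text{for all symmetric }M,
\end{equation}
where $B^{\otimes2}M=BMB^T$.

Call the cell {\it good} if it has the properties in (P3), and the following quantities are at most a constant $b'$:
\begin{itemize}
\item the row and column sums of $\|B_{ij}\|^4$;
\item the operator norms of the block matrices $(B_{ij}^{\otimes q}-\E'B_{ij}^{\otimes q})_{i,j}$, for $q=2,3$.
\end{itemize}
Goodness does not depend on the scheme.

\begin{lemma}\label{lem:good}
For a suitable $b'=b'(\alpha,h)$, a cell of level $k$ is good with probability at least $1-2\Delta_k^{-4}$.
\end{lemma}
\begin{IEEEproof}
We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}. Let $S_l$ be independent centered $m\times m$ matrices with $\|S_l\|\le\beta$. If $\|\sum\E S_lS_l^T\|$ and $\|\sum\E S_l^TS_l\|$ are at most $\nu$, then
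\[
P\Big(\big\|\textstyle\sum_l S_l\big\|\ge y\Big)\le2m\exp\big(-y^2/(2\nu+2\beta y/3)\big).
\]
Condition on locations that have the properties in (P3). On $\mathbb{R}^{2N}\otimes\mathbb{R}^n$, each $B_{ij}$ acts only on the first factor. The norms in question can therefore be computed with $n=1$, so $m\le b\Delta_k(2N)^3$. Take one summand for each block. By (P1) and (P3), we can use $\beta=1/\Lambda_k$ and $\nu=b/\Lambda_k$.

The same values of $\beta$ and $\nu$ apply to the centered row and column sums of $\|B_{ij}\|^4$, whose means are at most $b$. Taking $b'=b+y$, the total failure probability is at most
\[
c\,\Delta_kN^3\exp\big(-\Lambda_ky^2/(2b+y)\big).
\]
Since $\log N\le\Lambda_k$ and $\log\Delta_k\le b\Lambda_k$, this is at most $\Delta_k^{-4}$ when $y$ is a large constant.
\end{IEEEproof}

\subsection{One Step}
Suppose first that $\sigma>0$. Fix the environment, the labels, and one cell $Q_K$ of a high level $K$. For $i\in Q_K$ and $-1\le k\le K$, let $V_i^k$ be the noiseless signal at $R_i$, after removing the terms of the pairs $(i,j)$ selected at levels $k+1,\dots,K$.

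If a selected pair has $\hat g_{ij}<g_{ij}$, the scheme is Gaussian. In that case we first write $\sqrt{g_{ij}}X_j$, in law, as $\sqrt{\hat g_{ij}}X_j'+\sqrt{g_{ij}-\hat g_{ij}}X_j''$ with independent copies of $X_j$. Only the first part is removed.

Working down from level $K$, we attach an invertible time operator $P_Q$ to each cell $Q\subset Q_K$. We start with $P_{Q_K}:=(\sqrt2/\sigma)I$. The cells of level $-1$ are copies of those of level $0$, and $s_{-1}:=s_0$. For a cell $Q$ of level $k$ and links $i,j\in Q$, define
\[
J_i^k:=I(X_i;P_QV_i^k+\sqrt2Z),\qquad\hat X_j:=\sqrt{s_k}\,P_QX_j,\qquad\cI_Q:=\sum_{j\in Q}\iota(\hat X_j).
\]
In particular, $J_i^K=n\rho_i$.

Let $k\ge0$, and let $t\in[1/2,1]$ be a number to be chosen for the cell. Let $M_j$ and $\Theta^q_j$ be the objects of Appendix \ref{app:noise} for $\sqrt t\hat X_j$. By (\ref{eq:immse}),
\begin{equation}\label{eq:trM}
\sum_{j\in Q}\Tr M_j\le2\cI_Q .
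\end{equation}
For every cell $Q'\subset Q$ of level $k-1$, set
\[
P_{Q'}:=\sqrt2\,(I+F)^{-1/2}P_Q,\qquad\text{where }F:=\frac{w_k}{t}\sum_{j\in Q}\Pi(M_j).
\]
Let $n_Q$ be the number of links in $Q$. We claim that $t$ can be chosen so that
\begin{align}
\sum_{Q'\subset Q}\cI_{Q'}&\le\cI_Q+bD/w_k,\label{eq:info}\\
\sum_{i\in Q}J_i^k&\le\sum_{i\in Q}J_i^{k-1}+c\,\cI_Q+Dn_Q^2\,1_{Q\text{ not good}}.\label{eq:cost}
\end{align}

{\bf Proof of (\ref{eq:info}).} This holds for every $t$. We have $\sqrt{s_{k-1}}P_{Q'}X_j=S^{1/2}\sqrt t\hat X_j$, where
\[
S:=\frac{2s_{k-1}}{ts_k}(I+F)^{-1}.
\]
Reveal an independent observation $\sqrt t\hat X_j+Z'$. The chain rule and the bound $\iota(X)\le\frac12\E|X-\E X|^2$, applied conditionally, give
\[
\iota(S^{1/2}\sqrt t\hat X_j)\le\iota(\hat X_j)+\tfrac12\Tr(SM_j).
\]
By (\ref{eq:twirl}), the sum of the last terms over $j\in Q$ is
\[
\frac{s_{k-1}}{s_kw_k}\Tr\big((I+F)^{-1}F\big)\le\frac{bD}{w_k}.
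\]

{\bf Proof of (\ref{eq:cost}).} Put $A_{ij}:=B_{ij}/\sqrt t$, so that $\|A_{ij}\|\le1$. Since $P_Q$ commutes with the channel matrices,
\[
P_QV_i^k=P_QV_i^{k-1}+\sum_jA_{ij}\sqrt t\hat X_j .
\]
The selected inputs are independent of $(X_i,V_i^{k-1})$. Lemma \ref{lem:noise} gives
\[
J_i^k\le J_i^{k-1}+\tfrac12\min\{\delta_i,\ \log\det(I+F)\},
\]
where $\delta_i$ is (\ref{eq:delta}) for receiver $i$.

{\it Case 1: $Q$ is nonempty and not good.} Take $t=1$, so that $\Tr F\le2\cI_Q$. Concavity of the logarithm and the inequality $\log(1+y)\le\log n_Q+y/n_Q$ give
\[
\tfrac12n_Q\log\det(I+F)\le\tfrac12n_QD\log(1+\Tr F/D)\le Dn_Q^2+\cI_Q .
\]

{\it Case 2: $Q$ is good.} We sum each of the four terms of $\delta_i$ over $i$. Let $\beta_{ij}:=\|B_{ij}\|^2\le1/4$, and let $\hat\phi_j$ be the minimum mean square error function of $\hat X_j$. The first terms sum to
\[
\sum_{i,j}\beta_{ij}\big(\hat\phi_j(t-\beta_{ij})-\hat\phi_j(t)\big).
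\]
By monotonicity and (\ref{eq:immse}), the average of this sum over $t\in[1/2,1]$ is at most
\[
\sum_{i,j}2\beta_{ij}^2\,\hat\phi_j(1/4)\le16\sum_{i,j}\beta_{ij}^2\,\iota(\hat X_j)\le16b'\cI_Q .
\]
Choose $t$ at which the sum does not exceed its average.

For the second terms, (\ref{eq:means}) gives
\[
t\Big(F-\sum_jA_{ij}M_jA_{ij}^T\Big)=w_k\sum_{j:(i,j)\text{ skipped}}\Pi(M_j)-\sum_j\big(B_{ij}^{\otimes2}-\E'B_{ij}^{\otimes2}\big)M_j .
\]
By the Schur test, a nonnegative matrix whose row and column sums are at most $b$ has norm at most $b$. This applies to the matrix with entry $w_k$ at the skipped pairs and zero elsewhere. The second terms therefore sum to at most $4(b+b')^2\sum_j|M_j|^2$.

The third terms sum to at most $8b'^2\sum_j|\Theta_j^2|^2$, by (\ref{eq:means}) and the norm bound for $q=3$. The fourth terms sum to at most $16b'^2\sum_j\Tr M_j$, by the Schur test for $(\beta_{ij}^2)$. These are operator norm bounds, so they hold however $M_j$ and $\Theta_j^2$ depend on the channels and labels. Now (\ref{eq:parseval}) and (\ref{eq:trM}) give $\sum_i\delta_i\le c\,\cI_Q$, which proves (\ref{eq:cost}).

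\subsection{Summing Over the Scales}
Let $\bar\cI_k:=\Delta_K^{-1}\E\sum_Q\cI_Q$, where the sum is over the $\Delta_K/\Delta_k$ cells of level $k$ in $Q_K$. At the top level, Campbell's formula gives $\bar\cI_K\le s_K\E|X_0|^2/\sigma^2$, which is ${\cal O}(2^{-K})$ by (P2). By (\ref{eq:info}), $\bar\cI_{k-1}\le\bar\cI_k+bD/a_k$. Hence
\begin{equation}\label{eq:Ibar}
\bar\cI_k\le\bar\cI_K+2^{-k}bD/a_0,\qquad-1\le k\le K .
\end{equation}

At level $-1$, remove the remaining interference, which can only increase $J_i^{-1}$. If $\|H_{ii}\|^2\le h^2\Lambda\le s_0$, the observation $H_{ii}P_QX_i+\sqrt2Z$ is a degraded version of $\hat X_i+Z$. Thus $J_i^{-1}\le\iota(\hat X_i)$ for these links.

For a cell of level $k$, $n_Q$ is Poisson with mean $\Delta_k\ge1$, so $\E n_Q^4\le15\Delta_k^4$. Lemma \ref{lem:good} and the Cauchy--Schwarz inequality give $\E\{n_Q^21_{Q\text{ not good}}\}\le6$.

The cost that (\ref{eq:cost}) charges to each link is nonnegative. So (\ref{eq:cost}) remains true when both sums are restricted to the links with $\|H_{ii}\|^2\le h^2\Lambda$. Summing over all cells and levels, and using Campbell's formula, we obtain
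\[
n\,\E\{\rho_01_{\cal A}\}\le\bar\cI_{-1}+\sum_{k=0}^K\Big(c\,\bar\cI_k+\frac{6D}{\Delta_k}\Big)\le c(K+2)\bar\cI_K+\frac{cD}{a_0}.
\]
The last step uses (\ref{eq:Ibar}) and $\Delta_k\ge a_k\ge2^ka_0$. Letting $K\to\infty$ and substituting $D=2Nn$ proves Proposition \ref{prop:plan} for $\sigma>0$.

The bound does not depend on $\sigma$. Mutual information is lower semicontinuous under weak convergence, so Fatou's lemma extends the bound to $\sigma=0$.

\section{Choice of the scales}\label{app:plans}
We use one estimate to check (P3) in both cases. Suppose that $\log\Delta_k\le b_0\Lambda_k$, and put $y:=5b_0+2$. A Poisson variable $\xi$ with mean $\mu\ge\Lambda_k$ satisfies
\begin{equation}\label{eq:poisson}
P(\xi>y\mu)\le e^{-y\mu}\,\E e^{\xi}\le e^{-(y-2)\mu}\le\Delta_k^{-5}.
\end{equation}

{\bf Case 1: Arbitrary codes (Theorem \ref{thm:all}).} Assume that $\lambda\ge16\cdot3^\alpha h^2\Lambda$, and put
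\[
m:=\Big\lfloor\Big(\frac{\lambda}{16\cdot3^\alpha h^2\Lambda}\Big)^{1/\alpha}\Big\rfloor,\qquad\gamma:=\lceil2^{1+\alpha/2}\rceil,\qquad u_k:=\gamma^k,
\]
\[
\ell_k:=2^km\,u_k,\qquad s_k:=4h^2\Lambda_ku_k^{-\alpha},\qquad w_k:=\frac1{\lambda u_k^2}.
\]
Then $a_k=4^km^2$ and $s_k/s_{k+1}=\gamma^\alpha/2$. Also $1\le\Delta_k\le\lambda^2(2\gamma)^{2k}$. Thus (P2) holds.

Skip the pairs with $|T_i-T_j|\le2u_k$. For the other pairs of a cell, put $\hat g_{ij}^k:=g_{ij}$ and $p_{ij}^k:=w_ks_k/(\kappa g_{ij})$. Since $d\le1$, the distance $r_{ij}$ from $T_j$ to $R_i$ satisfies
\[
u_k<|T_i-T_j|/2\le r_{ij}\le3\ell_k .
\]
Hence $\eta_{ij}^k=(u_k/r_{ij})^\alpha/(4\Lambda_k)\le1/(4\Lambda_k)$, and
\[
p_{ij}^k\le\frac{8h^2\Lambda(3m)^\alpha}{\lambda}\Big(\frac{2^{1+\alpha}}{\gamma^2}\Big)^k\le2^{-k-1}.
\]
This gives (P1).

For (P3), divide the cell into $4^km^2\le\Delta_k$ squares of side $u_k$. The mean number of transmitters in each is $1/w_k\ge\Lambda_k$. By (\ref{eq:poisson}), with probability at least $1-\Delta_k^{-4}$, every square contains at most $y/w_k$ of them. The cell then has at most $y\Delta_k$ links, and each row and column has at most $25y/w_k$ skipped pairs. Moreover, summing square by square and using $\alpha>2$,
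\[
\sum_jp_{ij}^k(\eta_{ij}^k)^2\le\frac{h^2w_k}{2\Lambda_k}\sum_{j:\,|T_i-T_j|>2u_k}\Big(\frac{2u_k}{|T_i-T_j|}\Big)^\alpha\le\frac c{\Lambda_k},
\]
where $j$ ranges over the cell. The same bound holds for the columns, so (P3) holds. Proposition \ref{prop:plan} gives
\[
\E\{\rho_01_{\cal A}\}\le cN/m^2\le cN(\Lambda/\lambda)^{2/\alpha}.
\]

{\bf Case 2: Gaussian inputs (Theorem \ref{thm:gauss}).} Assume that $\lambda\ge9^\alpha\Lambda$. Define $\ell_0\ge1$ by $3^\alpha\ell_0^{\alpha-1}=\sqrt{\lambda/\Lambda}$, and put $\ell_k:=4^k\ell_0$. For all $i\ne j$ in a cell, put
\[
p_{ij}^k:=2^{-k-1},\qquad\hat g_{ij}^k:=(3\ell_k)^{-\alpha}\le g_{ij},
\]
and let
\[
s_k:=3^{-\alpha}h^2\ell_k^{1-\alpha}\sqrt{\lambda\Lambda},\qquad w_k:=\frac{2^{-k-1}\kappa}{h^2\ell_k\sqrt{\lambda\Lambda}} .
\]
Then $\eta_{ij}^k=1/(\ell_k\sqrt{\lambda\Lambda})\le1/(4\Lambda_k)$, and (P1) holds. Next, $s_0=h^2\Lambda$, $s_k/s_{k+1}=4^{\alpha-1}$ and $\Lambda_k\le\Delta_k\le16^k\lambda^2$. We also have $w_k\le1$ because $\kappa\le h^2$, and
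\[
a_k=2^{k-1}\kappa h^{-2}\ell_0\sqrt{\lambda/\Lambda}.
\]
This gives (P2).

By (\ref{eq:poisson}), the cell has at most $y\Delta_k$ links with probability at least $1-\Delta_k^{-4}$. In that case the row and column sums of $p_{ij}^k(\eta_{ij}^k)^2$ are at most $y/(2\Lambda_k)$. Only the pairs $(i,i)$ are skipped, so (P3) holds. Finally, $\ell_0$ is a constant multiple of $(\lambda/\Lambda)^{1/(2\alpha-2)}$, and Proposition \ref{prop:plan} gives
\[
\E\{\rho_01_{\cal A}\}\le cN/a_0\le cN(\Lambda/\lambda)^{\alpha/(2\alpha-2)}.
\]

\end{document}
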